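\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lx}{\lessapprox}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\hh}{\mathsf h}
\newcommand{\Sch}{\mathfrak S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Orthonormal Strichartz estimates at the critical point]{Strichartz estimates for orthonormal systems on compact manifolds: the critical point}
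\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Strichartz estimate for orthonormal systems at the critical point $q=\frac{2(d+1)}{d-1}$, with the optimal summability exponent $\frac{d+1}{d}$ and no logarithmic loss. It holds for the Schr\"odinger equation, and for its fractional versions of order $\alpha>1$, on every compact manifold without boundary of dimension $d\ge2$. This answers a question of Wang-Zhang-Zhang and completes their theorem on the sharp admissible line. The corresponding Euclidean inequality is false, and so is the inequality on any manifold over the time scale of the dispersive estimate. The proof follows the flow up to the Ehrenfest time and shows that the configurations responsible for the logarithm do not recur.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge2$, and let $\Delta=-\Delta_g\ge0$. Denote by $\mathcal H_N$ the span of the eigenfunctions of $\sqrt\Delta$ with eigenvalue at most $N$. Given $\alpha\in(0,\infty)\setminus\{1\}$ and an interval $I$ with $|I|\approx1$, we consider the inequality
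\begin{equation}\label{str}
\Big\|\sum_j\nu_j|e^{it\Delta^{\alpha/2}}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\ls N^\sigma\|\nu\|_{l^\beta}
\end{equation}
for all orthonormal systems $(f_j)_j$ in $\mathcal H_N$ and all sequences $\nu$. The function on the left is the density of a system of free fermions. For $\beta=1$, \eqref{str} is the Strichartz estimate of Burq-G\'erard-Tzvetkov \cite{BGT} and Dinh \cite{Dinh}. The problem is to take $\beta$ as large as possible while keeping their value of $\sigma$.

On $\R^d$ such inequalities were found by Frank-Lewin-Lieb-Seiringer \cite{FLLS} and extended by Frank-Sabin \cite{FS}. The Euclidean Schr\"odinger theory was recently completed by Hadama-Toyoshima \cite{HT} and Gong-Hadama-Toyoshima \cite{GHT}. Nakamura \cite{Nak} treated the flat torus. General compact manifolds were treated by Wang-Zhang-Zhang \cite{WZZ} on the sharp admissible line, and by Ji-Xu-Zhang \cite{JXZ} off that line. In this paper we reach the endpoint values of $\beta$ left out in \cite[Theorem 1]{WZZ}.

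\medskip
\noindent\textbf{Notations.} The constants $c,C$ and those implied by $\ls$ and $\approx$ may depend on $M$, $\alpha$, $p$ and fixed cutoffs. We write $\Sch^a$ for the Schatten classes and $\avg$ for a mean value. Throughout, $r=d+1$.

\subsection{Fractional Schr\"odinger equations}
Let $p\ge2$, $q<\infty$ and $\frac1p=\frac d2(\frac12-\frac1q)$. As in \cite{WZZ}, the pair
\[
(p,q)=\Big(\frac{2(d+1)}d,\frac{2(d+1)}{d-1}\Big)
\]
is called the \emph{critical point}. Pairs with smaller $q$ are \emph{subcritical}, and pairs with larger $q$ and $p>2$ are \emph{supercritical}. The remaining pair, with $p=2$ and $d\ge3$, is the Keel-Tao endpoint.

\begin{thm}\label{thm1}
Let $d\ge2$, $\alpha>1$, $N\ge10$, and let $(p,q)$ be as above. Then \eqref{str} holds with $\sigma=2/p$ whenever
\[
1\le\beta\le\min\Big\{\frac{2q}{q+2},\frac p2\Big\}.
\]
In particular, for all orthonormal systems $(f_j)_j$ in $\mathcal H_N$,
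\begin{equation}\label{crit}
\Big\|\sum_j\nu_j|e^{it\Delta^{\alpha/2}}f_j|^2\Big\|_{L_t^{\frac{d+1}d}L_x^{\frac{d+1}{d-1}}(I\times M)}\ls N^{\frac d{d+1}}\|\nu\|_{l^{\frac{d+1}d}}.
\end{equation}
\end{thm}

The condition $\beta\le\frac{2q}{q+2}$ is necessary on every manifold, and $\beta\le p/2$ is necessary on the sphere. Thus Theorem \ref{thm1} gives exactly the range of $\beta$ valid on all compact manifolds, and \eqref{crit} is optimal on each of them.

The subcritical regime, the Keel-Tao endpoint, and the range $\beta<p/2$ elsewhere are \cite[Theorem 1]{WZZ}. That paper also proves \eqref{crit} with an extra factor $\log N$, and asks in \cite[Remark 2]{WZZ} whether the factor is needed. The abstract results of \cite{HT}, applied on intervals of length $N^{1-\alpha}$, give $\beta=p/2$ in the supercritical regime when $d\ge3$. They also give \eqref{crit} with the Lorentz norm $l^{\frac{d+1}d,1}$ on the right, which lowers the loss to $(\log N)^{1/(d+1)}$. The main new statement here is \eqref{crit}. We also cover the supercritical endpoint on surfaces, whose Euclidean version is in \cite{GHT}.

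The Euclidean analogue of \eqref{crit} is false \cite{FLLS}. Two earlier results point the other way in the compact case. Nakamura \cite[Theorem 1.6]{Nak} proved the analogue on the circle for $\alpha=2$ by an arithmetic argument, and the spectral cluster bounds of Frank-Sabin \cite{FS2} have no loss at the same $q$ and $\beta$.

By the pointwise Weyl law, \eqref{str} holds with $(\sigma,\beta)=(d,\infty)$. Interpolating this with \eqref{crit} and using Observation 1 of Section \ref{s-nec}, we obtain the full picture for larger $\sigma$.

\begin{cor}
Let $\alpha>1$ and $\frac d{d+1}\le\sigma\le d$. On every $M$, the estimate \eqref{str} holds at the critical point if and only if $\beta\le\frac d{d-\sigma}$.
\end{cor}

\subsection{The length of the time interval}
The dispersive estimate at frequency $N$ is valid for times of order $N^{1-\alpha}$. The next theorem shows that \eqref{crit} is an effect of longer times.

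\begin{thm}\label{thm2}
Let $d\ge2$ and $\beta=p/2$.

{\rm(i)} Let $\alpha>1$ and let $(p,q)$ be the critical point. For orthonormal systems with frequencies in $[N,2N]$ and any interval with $|I|\ge N^{1-\alpha}\log N$, the left side of \eqref{str} is $\ls(N|I|)^{2/p}\|\nu\|_{l^\beta}$.

{\rm(ii)} On every $M$, the bound in {\rm(i)} fails for $|I|=CN^{1-\alpha}$ with $C$ fixed.

{\rm(iii)} Let $0<\alpha<1$, $|I|\approx1$ and $\sigma=2(2-\alpha)/p$. On every $M$, \eqref{str} holds in the supercritical regime and fails at the critical point.
\end{thm}

In the dual problem, the logarithm is produced by a potential carried by a small ball that moves along a classical trajectory. Every dyadic range of relative velocities contributes the same amount. The particles that stay long in the ball all have nearly the same speed. Since speed depends on energy, they later spread out along their geodesics, and a second ball of this kind meets few of them. We prove a quantum version of this statement, which uses no curvature assumption.

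\subsection{Organization of the paper}
Section \ref{s-proof} derives the positive results from a non-recurrence estimate, Proposition \ref{key}. Section \ref{s-wp} introduces wave packets and shows that potentials oscillating below the width of a packet can be discarded. Section \ref{s-key} proves Proposition \ref{key}. Section \ref{s-nec} contains the counterexamples.

\section{Proof of the Strichartz estimates}\label{s-proof}

Let $0<h\le\frac12$ and let $\varphi\in C_0^\infty((\frac12,2))$ with $0\le\varphi\le1$. We also write $\varphi$ for the operator $\varphi(h\sqrt\Delta)$, and we put
\[
P=(h\sqrt\Delta)^\alpha,\qquad U(t)=e^{-itP/h}.
\]
For orthonormal systems in $L^2(M)$ we shall prove
\begin{equation}\label{dy}
\Big\|\sum_j\nu_j|U(t)\varphi f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x([0,T]\times M)}\ls(T/h)^{2/p}\|\nu\|_{l^{p/2}}
\end{equation}
in two cases: for $T\ge1$ in the supercritical regime, and for $T\ge\log(1/h)+1$ at the critical point when $\alpha>1$. Since $e^{it\Delta^{\alpha/2}}=U(-h^{1-\alpha}t)$, this gives Theorem \ref{thm2}(i). With $T\approx\max\{1,h^{1-\alpha}\}$ it bounds each dyadic piece of \eqref{str} by $h^{-\sigma}\|\nu\|_{l^{p/2}}$. The pieces are summed by the triangle inequality in $L^p_tL^q_xl^2_j$, bounded frequencies being trivial. Together with the cases quoted from \cite{WZZ}, this gives Theorem \ref{thm1} and the positive part of Theorem \ref{thm2}(iii).

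There is $t_0>0$ such that the kernel of $U(t)\varphi^2$ satisfies
\begin{equation}\label{disp}
|K(t,x,y)|^2\ls h^{-d}\big(h+|t|+\dist(x,y)\big)^{-d},\qquad|t|\le2t_0.
\end{equation}
This is the dispersive estimate of \cite[Lemma 2.5]{BGT} and \cite[(3.8)]{Dinh}, combined with non-stationary phase in the same parametrix when $\dist(x,y)\ge C|t|$. It holds for any fixed cutoff in $C_0^\infty((0,\infty))$, with $t_0$ depending on the cutoff.

A \emph{potential} is a finite sum $V=\sum_{m\in\mathbb Z}2^m\1_{E_m}$ with disjoint bounded measurable sets $E_m\subset\R\times M$. It is \emph{short} if it is supported in a time interval of length $t_0$. Let $E_m(t)$ be the section at time $t$, and define
\[
\B(V)f=V^{1/2}U(t)\varphi f\in L^2(\R\times M),\qquad A(V)=\B(V)^*\B(V)=\int\varphi U(t)^*V(t)U(t)\varphi\,dt,
\]
\[
\m(V)=\sum_m\m_m,\qquad\m_m=h^{-d}2^{mr}\int|E_m(t)|^2dt.
\]
Then $\m(V)\le h^{-d}\|V\|^r_{L^r_tL^{r/2}_x}$ and $\m(2^jV)=2^{jr}\m(V)$. If each point lies in at most $K$ of the sets $S_j$, then $\sum_j\m(V\1_{S_j})\le K\m(V)$.

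Let $n(\la;X)$ be the number of singular values of $X$ exceeding $\la$. It is additive over direct sums and is at most $\la^{-2}\|X\|_{\Sch^2}^2$. Both $n(\la+\mu;X+Y)$ and $n(\la\mu;XY)$ are at most $n(\la;X)+n(\mu;Y)$. For $A\ge0$ and an orthogonal projection $\Pi$,
\begin{equation}\label{trace}
\Tr(\Pi A)\le\la\rank\Pi+\int_\la^\infty n(s;A)\,ds.
\end{equation}

\subsection{Estimates on short intervals}
Given a dyadic number $\eps\le\frac12$, a \emph{window of level $m$} is an interval $I=[k\ell,(k+1)\ell)$ with $k\in\mathbb Z$ and $\ell=\eps^{-3}2^{-m}$. We put $V_I=2^m\1_{E_m\cap(I\times M)}$. Part (a) below is a form of the weak type theorem of Hadama-Toyoshima \cite{HT}. We use their splitting into near and far parts, which is in the spirit of Cwikel \cite{Cw}.

\begin{lem}\label{weak}
Let $V$ be short.

{\rm(a)} For all $\la>0$, $n(\la;A(V))\ls\la^{-r}\m(V)$.

{\rm(b)} The windows fall into $O(\log\frac1\eps)$ classes such that, if $V'=\sum V_I$ is the sum over one class,
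\[
n\Big(\eps;\ \B(V')\B(V')^*-\bigoplus_I\B(V_I)\B(V_I)^*\Big)\ls\eps\,\m(V).
\]
\end{lem}

\begin{proof}
Let $\B_m=\B(2^m\1_{E_m})$, and cut the time axis into intervals $J$ of length $\tau$. The \emph{near} part of $\B_m\B_{m'}^*$ is the part of its kernel where the two times lie in equal or adjacent intervals. It is a sum of three direct sums, and $\|\1_J\B_m\|^2\le2^m\tau$. By \eqref{disp} and Young's inequality, the remaining \emph{far} part satisfies
\begin{equation}\label{far}
\|(\B_m\B_{m'}^*)_{\rm far}\|_{\Sch^2}^2\ls\big(2^{(m+m')/2}\tau\big)^{1-d}(\m_m\m_{m'})^{1/2}.
\end{equation}
Taking $m=m'$ and $\tau=c\la2^{-m}$ proves (a) for a single level.

Next let $m=m'+l$ with $l>0$, and take $\tau=2^{-m'-l/4}$. Then \eqref{far} is $\ls2^{-l/4}(\m_m+\m_{m'})$. Since $\|\1_J\B_{m'}\|\le2^{-l/8}$, the single level case gives
\[
n\big(2^{-l/16};(\B_m\B_{m'}^*)_{\rm near}\big)\ls\sum_Jn(c2^{l/16};\1_J\B_m)\ls2^{-l/8}\m_m.
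\]
For fixed $l$ the sum $\sum_m\B_{m+l}\B_m^*$ is a direct sum, so
\[
n\Big(2^{1-l/16};\sum_m\B_{m+l}\B_m^*\Big)\ls2^{-l/8}\m(V).
\]
Summing over $l$, with the adjoints, gives $n(C;A(V))\ls\m(V)$. Part (a) follows by scaling.

For (b), classify windows by the parity of $k$ and by $m$ modulo an integer $l_0\approx C\log\frac1\eps$. The terms joining different levels have $|l|\ge l_0$ and are covered by the last display. The terms joining different windows of one level have total squared Hilbert-Schmidt norm $\ls\eps^3\m(V)$ by \eqref{far}.
\end{proof}

By \eqref{trace} and Lemma \ref{weak}(a), every potential on $[0,T]\times M$, $T\ge1$, satisfies
\begin{equation}\label{W}
\Tr(\Pi A(V))\ls T\rank\Pi+\m(V).
\end{equation}
We improve this in two situations. In the first, the potential is spread out in space. For a set $S$ put
\[
\m(V,S)=h^{-d}\sum_m2^{mr}\int|E_m(t)|\,|(E_m\cap S)(t)|\,dt.
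\]
This is additive in $S$, and $\m(V\1_S)\le\m(V,S)\le\m(V)$.

\begin{lem}\label{spread}
Let $V$ be a potential on $[0,T]\times M$, $T\ge1$, and let $\La\ge2$. Suppose that each $(t,x)\in S\cap E_m$ satisfies
\[
2^{-m}\le h/\La\qquad\text{or}\qquad|E_m(t)\cap B(x,\La2^{-m})|\le\La^{-1}|E_m(t)|.
\]
Then $\Tr(\Pi A(V\1_S))\ls\La^{-c}\big(T\rank\Pi+\m(V,S)\big)$.
\end{lem}

\begin{proof}
We may assume that $V$ is short. Choose $\eps$ with $\eps^{r+1}\approx\La^{-1/2}$. For a window $I$ of level $m$, split $\B(V_I\1_S)\B(V_I\1_S)^*$ with $\tau=\eps2^{-m}$. The near part has norm $O(\eps)$.

If $2^{-m}\le h/\La$, then \eqref{disp} bounds the squared Hilbert-Schmidt norm of the far part by $C\La^{-1}\m(V_I,S)$. Otherwise the same bound holds for the portion where $\dist(x,y)\ge\La2^{-m}/2$. A ball of radius $\La2^{-m}/2$ meets $(E_m\cap S)(s)$ in measure at most
\[
\min\{|(E_m\cap S)(s)|,\La^{-1}|E_m(s)|\}\le\La^{-1/2}\big(|(E_m\cap S)(s)|\,|E_m(s)|\big)^{1/2},
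\]
so the other portion contributes $\ls\eps^{1-d}\La^{-1/2}\m(V_I,S)$. Hence $n(C\eps;A(V_I\1_S))\ls\eps\,\m(V_I,S)$. Lemma \ref{weak}(b) now gives $n(C\eps^{1/2};A(V\1_S))\ls\eps^{1/2}\m(V,S)$. We conclude by \eqref{trace} and Lemma \ref{weak}(a).
\end{proof}

In the second situation the potential is concentrated in space. Then the factor $T$ in \eqref{W} disappears over logarithmic times.

\begin{prop}[Non-recurrence]\label{key}
Let $\alpha>1$. There is a constant $D$ with the following property. Let $\La\ge2$, and let $V$ be a potential supported in a time interval of length $\log\La$, all of whose levels satisfy
\[
\La^Dh\le2^{-m}\le\La^{-D}.
\]
Suppose that $V$ is a sum of at most $\La$ potentials with disjoint supports, in each of which every section $E_m(t)$ has diameter at most $\La^{-D}2^{-m}$. Then, uniformly in $\La$ and $h$,
\[
\Tr(\Pi A(V))\ls\rank\Pi+\m(V).
\]
\end{prop}

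We postpone the proof to Section \ref{s-key}.

\subsection{Proof of \eqref{dy} at the critical point}
We pass from weak to strong type by controlling how many dyadic pieces overlap, an idea familiar from Christ \cite{Ch}. We may assume that $\nu$ is finite and positive. Let $\Pi_j$ be the projection onto the span of those $f_i$ with $2^{-(j+1)d}<\nu_i\le2^{-jd}$. Let $\rho_j=2^{-jd}\sum|U(t)\varphi f_i|^2$, summed over the same $i$, and set
\[
\mathcal N=T\sum_j2^{-jr}\rank\Pi_j\approx T\|\nu\|_{l^{r'}}^{r'}.
\]
It suffices to prove, for every potential on $[0,T]\times M$, that
\begin{equation}\label{goal}
\sum_j\iint V\rho_j\ls\mathcal N+\m(V).
\end{equation}
Indeed, replacing $(V,\nu)$ by $(\la V,\nu/\la)$ and optimizing in dyadic $\la$ yields the bound $(T/h)^{d/r}\|\nu\|_{l^{r'}}\|V\|_{L^r_tL_x^{r/2}}$. This is \eqref{dy} by duality. We shall apply the preceding estimates through the identity
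\[
\iint_SV\rho_j=2^{-jr}\Tr\big(\Pi_jA(2^jV\1_S)\big).
\]

Let $\rho^*=\max_j\rho_j$. Applying \eqref{W} on disjoint sets where $\rho_j=\rho^*$, we get
\begin{equation}\label{max}
\iint V\rho^*\ls\mathcal N+\m(V).
\end{equation}
At a point of $E_m$ where $\rho_j>0$, define
\[
k_1(j)=\#\{i>j:\rho_i\ge\rho_j/2\},\qquad k_2(j)=j+m,\qquad k(j)=\min\{k_1(j),k_2(j)\}.
\]
Where $k_2(j)=-l\le0$ we have $2^jV=2^{-l}$. These terms contribute at most $\sum_l2^{-l}\mathcal N$ to \eqref{goal}, so we assume $k_2(j)\ge1$ from now on.

At a given point, at most $2K$ indices have $1\le k_2(j)<2K$. For each integer $u\ge0$, at most $2K$ indices have both $k_1(j)<2K$ and $2^{-u-1}\rho^*<\rho_j\le2^{-u}\rho^*$. Fix a large dyadic constant $K_0$. It follows that the $\rho_j$ with $k(j)<K_0$ sum to $O(\rho^*)$. For dyadic $K\ge K_0$, those with $K\le k(j)<2K$ and $\rho_j<K^{-2}\rho^*$ sum to $O(\rho^*/K)$. By \eqref{max}, only the sets
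\[
S_j=\{K\le k(j)<2K,\ \rho_j\ge K^{-2}\rho^*\}
\]
remain. For fixed $K$ they have overlap $O(K\log K)$.

Put $\La=2^{K/(D+2)}$ and $\tau=2^{-j-m}$, so that $\tau\le\La^{-D-2}$ on $S_j\cap E_m$. Let $S_j'$ consist of the points $(t,x)\in S_j\cap E_m$, for any $m$, at which
\[
\tau\ge\La^Dh\qquad\text{and}\qquad|E_m(t)\cap B(x,\La^{-D}\tau)|>\La^{-1/2}|E_m(t)|.
\]

\emph{The sets $S_j\setminus S_j'$.} At each of their points $k_1(j)\ge K$, so there is a least $i\ge j+K$ with $\rho_j\le2\rho_i$. Let $S_i''$ be the set of points assigned to $i$ by some $j$. These sets also have overlap $O(K\log K)$. Since $2^{-i-m}\le\La^{-D-2}\tau$, Lemma \ref{spread} applies to $2^iV$ and $S_i''$ with parameter $\La^{1/2}$. Therefore
\[
\sum_j\iint_{S_j\setminus S'_j}V\rho_j\ls K\log K\sum_i\iint_{S''_i}V\rho_i\ls(K\log K)^22^{-cK}\big(\mathcal N+\m(V)\big).
\]

\emph{The sets $S_j'$.} They are empty unless $\La^Dh\le1$, in which case $K\ls T$. Partition $M$ into cells of diameter at most $\La^{-D}\tau$ whose $\La^{-D}\tau$-neighborhoods have bounded overlap. At each time, $S_j'\cap E_m$ meets $O(\La^{1/2})$ cells. Let $s\approx K^{3/4}$ be dyadic. If $K_0$ is large, then $s^{-1}2^jV\1_{S_j'}$ satisfies the hypotheses of Proposition \ref{key} on each of $O(T/K)$ intervals partitioning $[0,T]$. Hence
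\[
\sum_j\iint_{S_j'}V\rho_j\ls\frac sK\,\mathcal N+s^{-d}\sum_j\m(V\1_{S_j'})\ls K^{-1/4}\mathcal N+K^{1-\frac{3d}4}(\log K)\,\m(V).
\]
Since $d\ge2$, both bounds are summable over dyadic $K$. This proves \eqref{goal}.\qed

\subsection{Proof of \eqref{dy} in the supercritical regime}
Let $a=(p/2)'\in(r,\infty)$ and $b=(q/2)'$, so that $a/b=2(a-1)/d$. By duality and summation over short intervals, it suffices to prove $\|A(V)\|_{\Sch^a}^a\ls h^{1-a}\|V\|^a_{L^a_tL^b_x}$ for short potentials.

Put $x_m(t)=h^{-d}2^{md}|E_m(t)|^2$, so that $\m(V)=\sum_m\int2^mx_m\,dt$. Let $V_0$ be the part of $V$ where $x_m\ge1$. For $l\ge1$ let $V_l$ be the part where $2^{-l}\le x_m<2^{1-l}$. Fix an integer $J>a$, and apply Lemma \ref{weak}(b) to $V_l$ with $\eps=2^{-Jl}$. If $W$ is the piece of $V_l$ in a window of level $m$, then unitarity and \eqref{disp} give
\[
\|W(t)^{1/2}U(t-s)\varphi^2W(s)^{1/2}\|\ls2^m\min\{1,2^{-l/d}(2^m|t-s|)^{-1}\}.
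\]
By Schur's test, $\|A(W)\|\ls l2^{-l/d}$. Thus $n(Cl^22^{-l/d};A(V_l))\ls l2^{-Jl}\m(V_l)$. We sum over $l$ and use Lemma \ref{weak}(a) for $V_0$ to get
\[
n(C;A(V))\ls\sum_m\int2^m\min\{x_m,x_m^J\}\,dt.
\]
Apply this to $V/\la$, multiply by $\la^a$, and sum over dyadic $\la$. As $d<a-1<Jd$,
\[
\|A(V)\|_{\Sch^a}^a\ls\sum_m\int2^mx_m^{\frac{a-1}d}dt=h^{1-a}\int\sum_m\big(2^{mb}|E_m(t)|\big)^{a/b}dt\le h^{1-a}\|V\|^a_{L^a_tL^b_x}.
\]
This proves \eqref{dy}.\qed

\section{Wave packets and oscillating potentials}\label{s-wp}

In this section and the next, $\alpha>1$. Let $\Phi_t$ be the Hamiltonian flow of $H=|\xi|^\alpha$, where $|\xi|$ is the Riemannian norm. We use the standard semiclassical calculus \cite{Zw}. Errors of size $O(h^J)$, with $J$ fixed and as large as needed, are called \emph{negligible} and are omitted from inequalities.

\subsection{The local model}
Cover $M$ by finitely many small, geodesically convex coordinate patches, in which the volume is $dx$ and $g$ is close to the Euclidean metric. We work in a fixed compact subset of a patch. The Weyl symbol of $P$ on $\{\frac1{10}\le|\xi|\le10\}$ is $H+O(h)$. Since $\alpha>1$, it extends to a real symbol $a$ on $\R^{2d}$ with bounded derivatives of order at least two, with $\partial_\xi^2a\ge c$, and equal to a quadratic function of $\xi$ for large $\xi$. For small times and data microlocalized in $\{\frac18\le|\xi|\le8\}$, the propagator of $a$ differs negligibly from $U(t)$.

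Let $h\ll\ell\ll1$ and $\hbar=h/\ell$. The substitution $(t,x)\to(\ell t,\ell x)$ turns this propagator into that of $a_\ell(x,\xi)=a(\ell x,\xi)$ with Planck constant $\hbar$. Let $z(t)$ be a trajectory of $a_\ell$ and let $\hbar^{1/2}\le\sigma\ls1$. Translate phase space by $z(t)$ and dilate by $\sigma$. Up to a scalar phase, we obtain the propagator with Planck constant $\hbar/\sigma^2$ and symbol
\begin{equation}\label{resc}
\sigma^{-2}\big(a_\ell(z(t)+\sigma z)-a_\ell(z(t))-\sigma\nabla a_\ell(z(t))\cdot z\big).
\end{equation}
This symbol vanishes to second order at $z=0$, and its derivatives of order at least two are uniformly bounded. It is uniformly convex in $\xi$, and its other second derivatives are $O(\ell)$. For bounded $z$ it is uniformly smooth in $t$.

\subsection{Wave packets}
Put $w=(h\ell)^{1/2}$ and $\theta=(h/\ell)^{1/2}$. A \emph{packet} of scale $\ell$ at $z=(y,\eta)$ is a function
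\[
w^{-d/2}e^{i\eta\cdot(x-y)/h}\gamma((x-y)/w),
\]
with $\gamma$ bounded in Schwartz space, that is microlocalized in a small fixed neighborhood of $z$. Let $\phi_z$ be the packet given by one fixed $\gamma$ with $\|\gamma\|_2=1$ and $\hat\gamma\in C_0^\infty$. Define
\[
\Op_\ell(f)=(2\pi h)^{-d}\int f(z)\,|\phi_z\rangle\langle\phi_z|\,dz.
\]
This quantization preserves positivity, $\Op_\ell(1)=1$, and $\|\Op_\ell(f)\|_{\Sch^2}^2\ls h^{-d}\|f\|_2^2$. If $f$ depends only on $y$, then $\Op_\ell(f)$ is multiplication by $f*w^{-d}|\gamma(\cdot/w)|^2$.

We write $f^\sharp=f*\omega$, where $\omega$ is $h^{-d}(1+|y|^2/w^2+|\eta|^2/\theta^2)^{-J}$ smoothly truncated to a small fixed ball. The radius of the ball may grow by a constant factor at each of the finitely many steps below. With this convention $f^{\sharp\sharp}\ls f^\sharp$ for $f\ge0$. Expanding a packet $\psi$ at $z$ in the $\phi_{z'}$ and using Cauchy-Schwarz, we get
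\begin{equation}\label{pack}
|\langle u,\psi\rangle|^2\ls\int\omega(z'-z)\,|\langle u,\phi_{z'}\rangle|^2dz'.
\end{equation}
For $|t|\ls\ell$, the function $U(t)\phi_z$ is a packet at $\Phi_tz$; see for instance \cite{KT}. Indeed, when $\sigma=\hbar^{1/2}$, the propagator of \eqref{resc} has Planck constant $1$ and is uniformly bounded on Schwartz space. For these times $\Phi_t$ is also bi-Lipschitz for the norm $|y|/w+|\eta|/\theta$. So for $f\ge0$ supported in $\{\frac15\le|\eta|\le5\}$,
\begin{equation}\label{transp}
U(t)^*\Op_\ell(f^\sharp)U(t)\ls\Op_\ell((f\circ\Phi_t)^\sharp)\ls U(t)^*\Op_\ell(f^\sharp)U(t),\qquad|t|\ls\ell.
\end{equation}
By \eqref{pack} we also have $\Op_\ell(f)\ls\Op_\ell(f^\sharp)$.

\subsection{Oscillating potentials}
In this subsection $U(t)$ is the propagator of $a_\ell$ on $L^2(\R^d)$ with Planck constant $\hbar$, and $A(V)=\int_0^1U(t)^*V(t)U(t)\,dt$. In these variables packets have width $\hbar^{1/2}$.

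\begin{lem}\label{osc}
Let $V$ be real with $|V|\le1$. Suppose that its spatial Fourier transform is supported in $R/2\le\hbar^{1/2}|\zeta|\le2R$, where $1\le R\ls\hbar^{-1/2}$. Then
\[
n(CR^{-c};A(V))\ls R^{-c}\hbar^{-d}\|V\|_{L^1([0,1]\times\R^d)}^2.
\]
\end{lem}

\begin{proof}
We may assume that $R$ is large. Let $\eps\approx R^{-\kappa}$ be dyadic. The small constant $\kappa$ is chosen last, and no exponent below depends on it. Cut $[0,1]$ into intervals $I_k$ of length $\eps$, and put $V_k=V\1_{I_k}$ and $A_k=A(V_k)$. The terms of $A(V)^2=\sum A_kA_l$ with $|k-l|\le1$ have total norm $O(\eps)$. It is therefore enough to show that
\begin{equation}\label{kl}
n(\eps^3;A_kA_l)\ls\eps^3\hbar^{-d}\|V\|_1^2,\qquad|k-l|\ge2.
\end{equation}

\emph{Step 1: localization in phase space.} Let $\sigma=R\hbar^{1/2}$ and let $b>0$ be a small constant. Take a smooth partition of unity $(\chi_Q)$ on $\R^{2d}$, subordinate to a lattice of balls $Q$ of radius $b\sigma$. Let $\hat A_k$ be the operator on $L^2(\R^{2d})$ corresponding to $A_k$ under the isometric wave packet transform. By the frequency support of $V$ and the propagation of packets, its kernel decays rapidly in $|z-z'|/\hbar^{1/2}$ once $|z-z'|\ge C\sigma$. Let $Q^*$ be the $C\sigma$-neighborhood of $Q$. Schur's test gives, in operator norm,
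\[
\hat A_k\hat A_l=\sum_Q\1_{Q^*}\hat A_k\chi_Q\hat A_l\1_{Q^*}+O(R^{-1}).
\]
The sum is a sum of $O(1)$ direct sums.

Fix $Q$, and rescale as in \eqref{resc} about the trajectory $(x_Q(t),\xi_Q(t))$ starting at its center. We keep the letters $a,U,V,A_k$ for the rescaled objects. The Planck constant is now $\hh=R^{-2}$, and $V$ has frequencies $\frac12\le\hh|\zeta|\le2$. Up to $O(R^{-1})$ in norm, the quantization of $\chi_Q$ becomes a Weyl operator $X$ whose real symbol is supported in $|z|\le b$. Put $\|V\|_*=\iint|V|\langle x\rangle^{-d-1}$. We claim that
\begin{equation}\label{box}
n(\eps^4;A_kXA_l)\ls\eps^{2d+3}\hh^{-d}\|V_k\|_*\|V_l\|_*.
\end{equation}
For $t\in I_k$ and $s\in I_l$, the points $\sigma^{-1}(x_Q(t),x_Q(s))\in\R^{2d}$ are $c\eps$-separated, by convexity in $\xi$. So when we undo the scaling and sum \eqref{box} over $Q$, the weights sum to $O(\eps^{-2d})$. As $\hh^{-d}\sigma^{-2d}=\hbar^{-d}$, this gives \eqref{kl}.

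\emph{Step 2: resonant sources.} For $e=(s,y)\in I_l\times\R^d$ define
\[
K_e(t)=U(t)XU(s)^*\delta_y,\qquad\psi_e=\int_{I_k}U(t)^*\big(V(t)K_e(t)\big)\,dt,
\]
\[
\Omega=\{e:\|\psi_e\|_2^2>\eps^{2d+11}\hh^{-d}\|V_k\|_*\}.
\]
Factoring $A(V_l\1_{\Omega^c})$ through $L^2(I_l\times\R^d)$ gives
\[
\|A_kXA(V_l\1_{\Omega^c})\|_{\Sch^2}^2\le\int_{\Omega^c}|V_l(e)|\,\|\psi_e\|_2^2\,de.
\]
Outside $|y|\le1$ the kernel $K_e(t,x)$ is $O(\hh^\infty\langle x\rangle^{-\infty}\langle y\rangle^{-\infty})$, since $b$ is small. Hence $\Omega\subset\{|y|\le1\}$, and the last integral is $\ls\eps^{2d+11}\hh^{-d}\|V_k\|_*\|V_l\|_*$. Also $\|XA(V_l\1_\Omega)\|^2\le\|XA(\1_\Omega)X\|$. So \eqref{box} follows from
\begin{equation}\label{res}
\|XA(\1_\Omega)X\|\ls\eps^9.
\end{equation}

For $t\in I_k$ we have $|t-s|\ge\eps$, and the WKB construction gives
\[
K_e=\hh^{-d/2}\big(e^{iS_e/\hh}b_e+O(\hh\eps^{-C}\langle x\rangle^{-d-1})\big).
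\]
Here $S_e(t,x)$ is the action of the trajectory from $(s,y)$ to $(t,x)$, and $b_e$ is supported where that trajectory stays in $|z|\le Cb$. We cut off $S_e$ outside the $\eps$-neighborhood of $\supp b_e$. Each derivative of $S_e$ and $b_e$ is $O(\eps^{-C})$.

Choose a Schwartz function $\vartheta$ with $\hat\vartheta\in C_0^\infty$ and $\vartheta\ge1$ on the unit ball. Choose $\Theta\in C_0^\infty(\R^d\setminus0)$ equal to $1$ for $\frac14\le|\zeta|\le4$. Then $W=\vartheta V_k$ satisfies $W=\Theta(\hh D)W$ and $\|W\|_2^2\ls\|V_k\|_*$. The operators
\[
G_eW=\int_{I_k}U(t)^*\big(e^{iS_e/\hh}b_e\vartheta^{-1}\Theta(\hh D)W(t)\big)\,dt
\]
have norm $O(\eps^{-C})$, and $\|G_eW\|_2^2\gs\eps^{2d+11}\|V_k\|_*$ for $e\in\Omega$.

Let $(y(s),\eta(s))$ be a trajectory starting in $|z|\le b$, and put $e(s)=(s,y(s))$. Let $\eps_0=\eps^{C_0}$ and $\eps_1=\eps^{C_1}$ with $1\ll C_0\ll C_1$. In Step 3 we prove that
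\begin{equation}\label{orth}
\|G_eG_{e'}^*\|\ls\hh^c\eps_1^{-C}
\end{equation}
whenever $e,e'$ lie within $\eps_1^2$ of $e(s),e(s')$ and $\eps_1\le|s-s'|\le\eps_0$. If $n$ points of $\Omega$ are pairwise in this position, then
\[
n\,\eps^{2d+11}\|V_k\|_*\ls\sum_e\|G_eW\|_2^2\ls(\eps^{-C}+n\hh^c\eps_1^{-C})\|V_k\|_*.
\]
For small $\kappa$ this forces $n\ls\eps^{-C}$. So the trajectory spends time $\ls\eps_1\eps_0^{-1}\eps^{-C}\le\eps^9$ in the $\eps_1^2$-neighborhood of $\Omega$. Majorize $\1_\Omega$ by a bounded function $\varpi$ that is supported in this neighborhood and smooth at scale $\eps_1^2$. By Egorov's theorem, $XA(\varpi)X$ has principal symbol $O(\eps^9)$, and so has norm $\ls\eps^9+\hh^{1/2}\eps_1^{-C}$. This proves \eqref{res}.

\emph{Step 3: proof of \eqref{orth}.} We use a positive commutator argument. For unit vectors $f,f'$ put $u=e^{-iS_e/\hh}U(t)f$ and $u'=e^{-iS_{e'}/\hh}U(t)f'$. Writing $\Op$ for the Weyl quantization, we have
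\[
\langle G_eG_{e'}^*f',f\rangle=\int_{I_k}\langle\Op(\mathsf c)u',u\rangle\,dt+O(\hh\eps^{-C}),\qquad\mathsf c=|\Theta(\zeta)|^2b_e\overline{b_{e'}}\vartheta^{-2}.
\]
The function $u$ solves $(\hh D_t+Q_e)u=0$, where $Q_e$ is self-adjoint. By the eikonal equation, its principal symbol near $\supp b_e$ is
\[
q_e=a(t,x,\nabla S_e+\zeta)-a(t,x,\nabla S_e).
\]
Let $L=\partial_t+\partial_\zeta q_e\cdot\partial_x-\partial_xq_e\cdot\partial_\zeta$ and $Z=q_{e'}-q_e$. We first show that
\begin{equation}\label{bracket}
|LZ|\gs\eps_1\quad\text{on }\supp\mathsf c.
\end{equation}

Take $e=e(s)$, let a dot denote $d/ds$, and put $\tau=|t-s|$. Let $\eta_e(t,x)$ be the initial momentum of the trajectory from $e$ to $(t,x)$. Then
\[
\dot S=a(s,y(s),\eta_e)-\partial_\xi a(s,y(s),\eta(s))\cdot\eta_e.
\]
As a function of $\eta_e$ this is uniformly convex, and its gradient is $O(b)$ on the support. The singular values of $\partial_x\eta_e$ are $\approx\tau^{-1}$, and $\partial_x^2\eta_e=O(\tau^{-2})$. Therefore
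\[
\nabla\dot S=O(b/\tau),\qquad\nabla^2\dot S\ge(c-Cb)\tau^{-2}.
\]
Let $v=\partial_\xi a(t,x,\nabla S)$ and $v_1=\partial_\xi a(t,x,\nabla S+\zeta)-v$. By convexity $|v_1|\approx1$, and both $\nabla v$ and $Lv_1$ are $O(1/\tau)$. We have $\dot q=v_1\cdot\nabla\dot S$ and $(\partial_t+v\cdot\nabla)\dot S=0$. It follows that
\[
L\dot q=v_1\cdot(\nabla^2\dot S)v_1+O(\tau^{-1}|\nabla\dot S|)\ge(c-Cb)\tau^{-2}\gs1
\]
once $b$ is small. For the original $e,e'$, Taylor's formula gives
\[
LZ=(s'-s)L\dot q+O\big(\eps^{-C}(|s-s'|^2+\eps_1^2)\big),
\]
which proves \eqref{bracket}.

For a compactly supported symbol $F$, the equations for $u$ and $u'$ give
\begin{align*}
i\hh\,\partial_t\langle\Op(F)u',u\rangle&=\langle\Op(ZF)u',u\rangle+O(\hh),\\
\partial_t\langle\Op(F)u,u\rangle&=\langle\Op(LF)u,u\rangle+O(\hh),
\end{align*}
with constants bounded by $\eps^{-C}$ times finitely many seminorms of $F$. Let $\chi\in C_0^\infty(\R)$ be real and equal to $1$ near $0$, and let $\mu>0$ be small. Integrating the first identity with $F=\mathsf c\,(1-\chi(Z/\mu))/Z$ shows that $\mathsf c\,(1-\chi(Z/\mu))$ contributes $O(\hh(\mu\eps_1)^{-C})$.

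In the second identity take $F=\mu\chi_1(Z/\mu)|\mathsf c|^2/LZ$, where $\chi_1'=\chi^2$. Then both $F$ and $LF-|\mathsf c|^2\chi(Z/\mu)^2$ are $O(\mu\eps_1^{-C})$. Thus
\[
\int_{I_k}\|\Op(\mathsf c\,\chi(Z/\mu))^*u\|_2^2\,dt\ls\mu\eps_1^{-C}+\hh^{1/2}(\mu\eps_1)^{-C}.
\]
We take $\mu$ to be a small fixed power of $\hh$, and \eqref{orth} follows by Cauchy-Schwarz.
\end{proof}

\section{Proof of the non-recurrence estimate}\label{s-key}

We return to the notation of Section \ref{s-proof}. By \eqref{W} we may assume that $\La$ is large. Write $X\lx Y$ if $X\le\La^CY$ with $C$ \emph{independent of $D$}; the constant $D$ is chosen last. Put $\delta=\La^{-D/4}$, and form windows with a dyadic $\eps\approx\La^{-12}$. Their lengths satisfy
\[
h/\ell\le\delta^4,\qquad\ell\le\delta.
\]
Since $h\le\La^{-2D}$, negligible errors remain negligible after multiplication by $\La^C$ and summation over the windows.

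In Sections \ref{s-maj} and \ref{s-avg}, $V$ is short and supported in one patch, and its sections $E_m(t)$ have diameter at most $\delta^42^{-m}$.

\subsection{A majorant on each window}\label{s-maj}
Fix a window $I$ of level $m$ and length $\ell$, and put $E=E_m\cap(I\times M)$. Let $B_t$ be the ball of radius $\delta\ell$ about the barycenter of $E(t)$, and set
\[
F_t=\1_{B_t}\,(\1_{E(t)}*\omega_w),\qquad\omega_w(x)=w^{-d}(1+|x|/w)^{-J}.
\]
Times with $|E(t)|=0$ are ignored. Then $F_t\ls1$ and $\|F_t\|_1\ls|E(t)|$. Since $w\le\delta^2\ell$, also $\1_{E(t)}*\omega_w\le F_t+C\delta$.

Let $\mu$ be a negative power of $\La$, independent of $D$, which is fixed in the next lemma. Call $(t_1,t_2)\in I^2$ \emph{linked} if $|t_1-t_2|\ge\mu^2\ell$ and some trajectory with $\frac14\le|\eta|\le4$ is in $B_{t_k}$ at time $t_k$ for $k=1,2$. In this case $\dist(B_{t_1},B_{t_2})\approx|t_1-t_2|$. Every such trajectory satisfies
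\[
\alpha|\eta|^{\alpha-1}|t_1-t_2|=\dist(B_{t_1},B_{t_2})+O(\delta\ell),
\]
so $|\eta|$ lies in an interval of length $\delta^{1/2}$. Choose $0\le\chi\le1$ equal to $1$ on this interval and supported in an interval $\mathcal J$ of length $3\delta^{1/2}$, with $|\chi'|\ls\delta^{-1/2}$.

Let $L_k(z)$ be the arclength integral of $F_{t_k}$ over the geodesic of the patch determined by $z$. The sets $\Gamma_1=\{L_1\le L_2\}$ and $\Gamma_2=\{L_2<L_1\}$ are invariant under the flow and under dilation of $\eta$. Define
\[
f_k=F_{t_k}(y)\1_{\Gamma_k}(z)\chi(|\eta|),\qquad\tilde f_k=F_{t_k}(y)\1_{\Gamma_k}(z)\1_{\mathcal J}(|\eta|).
\]
These symbols are regular in the radial direction: $|\eta\cdot\partial_\eta f_k|\ls\delta^{-1/2}\tilde f_k$. Since $\eta\cdot\partial_\eta(f*\omega)=(\eta\cdot\partial_\eta f+d\,f)*\omega+f*(\eta\cdot\partial_\eta\omega)$, we have
\begin{equation}\label{radial}
f_k^\sharp\le\tilde f_k^\sharp,\qquad|\eta\cdot\partial_\eta f_k^\sharp|\ls\delta^{-1/2}\tilde f_k^\sharp.
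\end{equation}
Put
\[
\cR_I=\ell^{-2}\iint_{\rm linked}\sum_{k=1}^2U(t_k)^*\Op_\ell(f_k^\sharp)U(t_k)\,dt_1dt_2.
\]

\begin{lem}\label{maj}
For a suitable $\mu$ there is $Z_I\ge0$ with $\rank Z_I\ls\eps\,\m(V_I)$ and
\[
A(V_I)\le\eps^{r+2}+Z_I+\La^C\varphi\cR_I\varphi,
\]
where $C$ is independent of $D$.
\end{lem}

\begin{proof}
By time translation let $I=[0,\ell)$. We have $A(V_I)=\eps^{-3}\ell^{-1}A(\1_E)$. Let $R$ be a large power of $\La$. In the local model write $\1_E=V^{\rm lo}+V^{\rm hi}$, using a smooth cutoff at spatial frequency $R/w$. Frequencies above $C/h$ contribute negligibly, because of the factors $\varphi$. To each other dyadic piece of $V^{\rm hi}$ we apply Lemma \ref{osc}. After rescaling, the quantity $\hbar^{-d}\|V\|_1^2$ in that lemma is $\ls h^{-d}\ell^{-r}\int|E(t)|^2dt\le\m(V_I)$. So $\ell^{-1}A(V^{\rm hi})$ is at most $CR^{-c}$ plus a positive operator of rank $\ls R^{-c}\m(V_I)$.

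Next, $|V^{\rm lo}(t)|\ls R^d\,\1_{E(t)}*\omega_w\ls R^d(\Op_\ell(F_t)+\delta)$. Let $F_t'=F_t(y)\1_{\{1/4\le|\eta|\le4\}}$. By \eqref{transp},
\[
\ell^{-1}A(V^{\rm lo})\ls R^d\big(\delta+\varphi\Op_\ell(Y^\sharp)\varphi\big),\qquad Y=\avg_{t\in I}F_t'\circ\Phi_t.
\]
We have $Y\le\mu+\mu^{-1}Y^2$. Expand $Y^2$ as a double average. The pairs with $|t_1-t_2|<\mu^2\ell$ contribute $O(\mu^2)$. Any other pair with a nonzero contribution is linked, and for it
\[
(F'_{t_1}\circ\Phi_{t_1})(F'_{t_2}\circ\Phi_{t_2})\ls f_1\circ\Phi_{t_1}+f_2\circ\Phi_{t_2}.
\]
Using \eqref{transp} again, $\ell^{-1}A(V^{\rm lo})\ls R^d(\delta+\mu+\mu^{-1}\varphi\cR_I\varphi)$. It remains to choose $R$, then $\mu$, and then $D$.
\end{proof}

\subsection{Time averages of the majorant}\label{s-avg}
For a linked pair and $k\in\{1,2\}$ define
\[
G=\avg_{|u|\le2\ell}U(t_k+u)^*\Op_\ell(\tilde f_k^\sharp)U(t_k+u),\qquad G_I=\ell^{-2}\iint_{\rm linked}\sum_{k=1}^2G\,dt_1dt_2.
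\]

\begin{lem}\label{HS}
We have $\|\sum_IG_I\|_{\Sch^2}^2\lx\delta^{1/8}\m(V)$.
\end{lem}

\begin{proof}
Put $Y_i=\avg_{|u|\le C\ell}\big(F_{t_i}(y)\1_{\mathcal J}(|\eta|)\big)\circ\Phi_u$. The function $\avg_{|u|\le2\ell}\tilde f_k\circ\Phi_u$ is $\ls\ell^{-1}L_k\1_{\Gamma_k}\le\ell^{-1}\min\{L_1,L_2\}$. On its support $Y_i\approx L_i/\ell$, if $C$ is large. By \eqref{transp},
\begin{equation}\label{min}
G\ls U(t_k)^*\Op_\ell(\min\{Y_1,Y_2\}^\sharp)U(t_k).
\end{equation}

The map sending $\eta$ to the position of $\Phi_u(y,\eta)$ has Jacobian $\approx|u|^d$. Given $y\in B_{t_1}$ and $x\in B_{t_2}$, consider the times $u=O(\ell)$ for which a trajectory with $|\eta|\in\mathcal J$ joins them. They form a set of measure $\ls\delta^{1/2}\ell$ on which $|u|\gs\mu^2\ell$. Hence
\begin{equation}\label{G1}
\|G\|_{\Sch^2}^2\ls h^{-d}\int Y_1Y_2\,dz\lx\delta^{1/2}(h\ell)^{-d}\|F_{t_1}\|_1\|F_{t_2}\|_1.
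\end{equation}

Let $\tilde\varphi$ be a frequency cutoff equal to $1$ on $[\frac1{10},10]$. By \eqref{min} and \eqref{transp}, for \emph{each} $i\in\{1,2\}$,
\[
G\ls\avg_{|u|\le C\ell}\tilde\varphi\,U(t_k+u)^*(F_{t_i}*\omega_w)U(t_k+u)\tilde\varphi.
\]
Let $G'$ be a similar operator for a window $I'$ of length $\ell'\ge\ell$. We bound $\Tr(GG')$ by this inequality and \eqref{disp}. If $\dist(I,I')\ge C\ell'$, we use the separation in time. Otherwise we use separation in space, as one of the two balls belonging to $G'$ has distance $\gs\mu^2\ell'$ from $B_{t_1}$. At that distance the tails of both weights have mass $\lx(h/\ell')^d$, and for them the bound $|K|^2\ls h^{-2d}$ suffices. In either case
\begin{equation}\label{G2}
\Tr(GG')\lx h^{-d}\,\frac{(\|F_{t_1}\|_1+\|F_{t_2}\|_1)(\|F_{t'_1}\|_1+\|F_{t'_2}\|_1)}{(\ell+\ell'+\dist(I,I'))^d}.
\end{equation}

Since $(h\ell)^{-d}(\avg_I|E(t)|)^2\le\m(V_I)$, averaging \eqref{G1} and \eqref{G2} gives
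\[
\Tr(G_IG_{I'})\lx\min\{\delta^{1/2},\kappa_{II'}\}\big(\m(V_I)\m(V_{I'})\big)^{1/2},\qquad\kappa_{II'}=\frac{(\ell\ell')^{d/2}}{(\ell+\ell'+\dist(I,I'))^d}.
\]
The minimum is at most $\delta^{1/8}\kappa_{II'}^{3/4}$. Put $s=3d/4>1$. Summing over the windows of any one length $\ell'$, we find
\[
\sum_{|I'|=\ell'}\kappa_{II'}^{3/4}(\ell'/\ell)^{1/2}\ls\min\{\ell/\ell',\ell'/\ell\}^{(s-1)/2}.
\]
The lemma follows from Schur's test with weight $\ell^{1/2}$.
\end{proof}

\subsection{Distant windows}
The operator $\cR_I$ is not dominated by its time average $G_I$. However, the two can be exchanged when they are paired with a distant window. This is where the dependence of speed on energy is used over long times.

We need Egorov's theorem up to the Ehrenfest time; see \cite{BR}, and \cite[Section 5]{AN} for manifolds. Let $b\in C_0^\infty(T^*M\setminus0)$ and fix $J$. Up to an operator of norm $O(h^Je^{C|t|})$, the operator $U(t)b(x,hD)U(t)^*$ is pseudodifferential, with symbol $b\circ\Phi_{-t}+hb_t$ supported in $\Phi_t(\supp b)$. The first $J$ derivatives of $b\circ\Phi_{-t}$ and of $b_t$ are $O(e^{C|t|})$. Note that $e^{C|t|}\lx1$ for $|t|\le2\log\La$.

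\begin{lem}\label{harnack}
Let $I,I'$ be windows of two potentials as in Section \ref{s-maj}, possibly in different patches, with $t_0/2\le\dist(I,I')\le\log\La$. For $|s|\le h^{1/2}$,
\[
\Tr\big(\cR_IU(s)^*\cR_{I'}U(s)\big)\lx\Tr\big(G_IU(s)^*G_{I'}U(s)\big).
\]
\end{lem}

\begin{proof}
By symmetry let $\ell\le\ell'$, so that $w'\le\theta'\le\theta$. For $t_0/4\le|t|\le2\log\La$ put
\[
\mathcal I(t,z,z')=\langle U(t)\phi_z,\phi'_{z'}\rangle,\qquad\mathcal D=\eta\cdot\partial_\eta+\eta'\cdot\partial_{\eta'}-(\alpha-1)t\partial_t,
\]
where $\phi'$ has scale $\ell'$. The field $\mathcal D$ generates the scaling symmetry of the classical flow. We claim that
\begin{equation}\label{scal}
\big|\mathcal D|\mathcal I|^2\big|\lx\frac1{\ell'}\,|\mathcal I|^2*(\omega\otimes\omega'),
\end{equation}
the convolution being in $(z,z')$.

If $\Phi_{-t}z'$ lies outside a small fixed neighborhood of $z$, then $\mathcal I$ and $\mathcal D\mathcal I$ are negligible. This follows from Egorov's theorem, as $\theta'\le\delta^2\ll e^{-C|t|}$. Otherwise write $\Phi_{-t}=(Y,\Xi)$ near $z'$, in the coordinates of the first patch, and let $\eta^*=\Xi(z')$. Direct differentiation gives
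\[
-ih\mathcal D\mathcal I=\langle U\eta\cdot(x-y)\phi_z,\phi'_{z'}\rangle-\langle U\phi_z,\eta'\cdot(x-y')\phi'_{z'}\rangle+(\alpha-1)t\langle U\phi_z,P\phi'_{z'}\rangle.
\]
We split $\eta=(\eta-\eta^*)+\eta^*$ and move the second part through $U$. This yields
\begin{equation}\label{two}
-ih\mathcal D\mathcal I=\langle U(\eta-\eta^*)\cdot(x-y)\phi_z,\phi'_{z'}\rangle+\langle U\phi_z,(q+hq_1)(x,hD)\phi'_{z'}\rangle,
\end{equation}
where the derivatives of $q$ and $q_1$ are $\lx1$, and near $z'$
\[
q=\eta^*\cdot(Y-y)-\eta'\cdot(x-y')+(\alpha-1)tH.
\]
Since $H$ is homogeneous of degree $\alpha$, Cartan's formula gives
\[
\Phi_t^*(\xi\cdot dx)=\xi\cdot dx+(\alpha-1)t\,dH.
\]
Therefore $dq(z')=0$.

A symbol with derivatives $\lx1$ that vanishes to order $k$ at $z'$ maps $\phi'_{z'}$ to $\La^C\theta'^k$ times a packet at $z'$. Also $h\le\theta'^2=h/\ell'$. So the second term of \eqref{two} equals $q(z')\mathcal I+\La^C(h/\ell')\langle U\phi_z,\psi'\rangle$ for a packet $\psi'$ at $z'$.

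In the first term, $(x_j-y_j)\phi_z=w\psi_j$ with $\psi_j$ a packet at $z$. Write
\[
\eta_j-\eta_j^*=(\eta_j-hD_j)+(hD_j-\eta_j^*).
\]
The first operator maps $\psi_j$ to $\theta$ times a packet. The second, moved through $U$, has principal symbol $\Xi_j-\eta_j^*$. This vanishes at $z'$ and yields a factor $\La^C\theta'$. Note that $w\theta'\le w\theta=h$.

We have shown that $\mathcal D\mathcal I-\frac ihq(z')\mathcal I$ is a sum of $O(1)$ terms $\La^C\ell'^{-1}\langle U\psi,\psi'\rangle$, with packets $\psi,\psi'$ at $z,z'$. As $q(z')$ is real, it drops out of $\mathcal D|\mathcal I|^2=2\operatorname{Re}(\overline{\mathcal I}\,\mathcal D\mathcal I)$. Now \eqref{pack} gives \eqref{scal}.

Let $f,f'$ be symbols occurring in $\cR_I,\cR_{I'}$, and put
\[
\mathcal T(t)=\Tr\big(\Op_\ell(f^\sharp)U(t)^*\Op_{\ell'}(f'^\sharp)U(t)\big)=(2\pi h)^{-2d}\iint f^\sharp(z)f'^\sharp(z')|\mathcal I|^2\,dz\,dz'.
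\]
Let $\tilde{\mathcal T}\ge\mathcal T$ be the same quantity for $\tilde f,\tilde f'$. We solve for $\partial_t|\mathcal I|^2$ in \eqref{scal}, using $(\alpha-1)|t|\gs1$, and integrate the radial derivatives by parts. By \eqref{radial} and $\delta^{-1/2}\le1/\ell'$, this gives $|\mathcal T'(t)|\lx\tilde{\mathcal T}(t)/\ell'$. Hence
\[
\mathcal T(t)\lx\avg_{|v|\le\ell'}\tilde{\mathcal T}(t+v)\ls\avg_{|u|\le2\ell}\ \avg_{|u'|\le2\ell'}\tilde{\mathcal T}(t+u'-u).
\]
Take $t=s+t'_{k'}-t_k$, and integrate over the linked pairs.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We use the following factorization. If $X^*X\le X_1^*X_1+X_2^*X_2$, then $X=C_1X_1+C_2X_2$ with contractions $C_1,C_2$.

Cut the time interval into $O(\log\La)$ intervals of length $t_0$. Treating even and odd intervals separately, we may write $V=\sum_nV_n$ with short potentials whose time supports are $t_0$-separated. Abbreviate $\m=\m(V)$.

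Split $V_n$ according to the hypothesis, the patches, and the classes of Lemma \ref{weak}(b). This gives $O(\La^2)$ pieces of the kind considered in Section \ref{s-maj}. For one piece $V'$, let $A_I=A(V'_I)$ and $P_I=\1_{(\eps,\infty)}(A_I)$. Let $Q$ be the direct sum of the spectral projections of the operators $\B(V'_I)\B(V'_I)^*$ on $[0,\eps]$. Then $\sum_IA_I(1-P_I)=\B(V')^*Q\B(V')$, so Lemma \ref{weak}(b) gives
\[
n\Big(2\eps;\sum_IA_I(1-P_I)\Big)\ls\eps\,\m.
\]
Next, factor $A_I^{1/2}$ by means of Lemma \ref{maj}. For some contraction $C_I$,
\[
A_IP_I=A_I^{1/2}P_IA_I^{1/2}\le2\eps^{r+2}C_I^*P_IC_I+2Z_I+2\La^C\varphi\cR_I\varphi.
\]
By Lemma \ref{weak}(a), the first terms on the right have total trace $\ls\eps^2\m$. The second terms have total rank $\ls\eps\,\m$. Let $\cR_n$ be the sum of the $\cR_I$ over all windows and pieces. Since $\eps\approx\La^{-12}$, we obtain
\[
A(V_n)\le Z_n+\La^C\varphi\cR_n\varphi,\qquad Z_n\ge0,\qquad n(\La^{-8};Z_n)\ls\La^{-8}\m.
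\]
Therefore $\B_n=\B(V_n)$ splits as $\B_n^{(1)}+\B_n^{(2)}$, where
\[
n(\La^{-4};\B_n^{(1)})\ls\La^{-8}\m,\qquad\B_n^{(2)}=\La^{C}C_n\cR_n^{1/2}\varphi,\qquad\|C_n\|\le1.
\]

Let $n\ne n'$. By Fourier inversion, $\varphi^2=\int\Psi(u)U(hu)\,du$ with $\Psi$ a fixed Schwartz function, and the range $|u|>h^{-1/2}$ is negligible. Lemma \ref{harnack}, Cauchy-Schwarz and Lemma \ref{HS} give
\[
\|\B_n^{(2)}\B_{n'}^{(2)*}\|_{\Sch^2}^2\lx\sup_{|s|\le h^{1/2}}\Tr\big(\cR_nU(s)^*\cR_{n'}U(s)\big)+h\lx\delta^{1/8}\m+h.
\]
We now fix $D$ so large that this implies $n(\La^{-3};\B_n^{(2)}\B_{n'}^{(2)*})\le\La^{-2}\m+\frac12$. The left side is an integer, so it is at most $2\La^{-2}\m$. For the other terms of
\[
\B_n\B_{n'}^*=\B_n^{(2)}\B_{n'}^{(2)*}+\B_n^{(1)}\B_{n'}^*+\B_n\B_{n'}^{(1)*}-\B_n^{(1)}\B_{n'}^{(1)*}
\]
we use $n(\La;\B_n)\ls\La^{-2r}\m$, which follows from Lemma \ref{weak}(a). Altogether,
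\[
n(\La^{-2};\B_n\B_{n'}^*)\ls\La^{-2}\m,\qquad n\ne n'.
\]

The operator $\B(V)\B(V)^*$ is the direct sum of the $\B_n\B_n^*$ plus $O(\log^2\La)$ such terms. Hence $n(\la;A(V))\ls(\la^{-r}+\La^{-1})\m$ for $\la\ge2$. Summing Lemma \ref{weak}(a) over $n$ also gives $n(\la;A(V))\ls(\la^{-1}\log\La)^r\m$. It follows that
\[
\int_2^\infty n(\la;A(V))\,d\la\ls\big(1+\La^{-d/r}\log\La\big)\m\ls\m.
\]
The proposition now follows from \eqref{trace}.\qed

\section{Necessary conditions}\label{s-nec}

The first two observations are taken from \cite[Section 5]{WZZ}.

\medskip
\noindent\textbf{Observation 1.} Let $(f_j)_j$ be an eigenbasis of $\mathcal H_N$ and let $\nu_j=1$. By the Weyl law the density has integral $\approx N^d$ at each time. So \eqref{str} requires $1/\beta\ge1-\sigma/d$ on every $M$. For $\sigma=2/p$ this is $\beta\le\frac{2q}{q+2}$.

\medskip
\noindent\textbf{Observation 2.} On the sphere, take $\approx N$ normalized zonal harmonics of degree $\approx N$ with a common pole. Their density is stationary, and is $\gs N^d$ within $c/N$ of the pole. So \eqref{str} requires $1/\beta\ge4/p-\sigma$. For $\sigma=2/p$ this is $\beta\le p/2$.

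\medskip
\noindent\textbf{Observation 3.} We prove the negative statements of Theorem \ref{thm2}, adapting the Euclidean counterexample of \cite{FLLS} to a frequency annulus. Take $h\approx1/N$ and a cutoff $\varphi$ supported in the permitted frequencies. Let $\ell$ be a small constant in case (ii), and $\ell=ch^{1-\alpha}$ in case (iii). In both cases $\hbar=h/\ell\to0$ as $N\to\infty$.

Fix a smooth compactly supported $W\ge0$ on $(0,1)\times\R^d$, and put $V(t,x)=\ell^{-1}W(t/\ell,x/\ell)$ in a patch. By duality, either estimate would imply
\[
\Tr A(V)^r\ls h^{-d}\|V\|^r_{L^r_tL^{r/2}_x}=\hbar^{-d}\|W\|_{L^r_tL^{r/2}_x}^r.
\]
By Egorov's theorem, the rescaled $A(V)$ is an $\hbar$-pseudodifferential operator with principal symbol $\varphi(|\xi|)^2\int W(t,x(t))\,dt$. Letting $N\to\infty$, we would get
\begin{equation}\label{xray}
\iint\varphi(|\xi|)^{2r}\Big(\int W(t,x(t))\,dt\Big)^rdx\,d\xi\ls\|W\|_{L^r_tL_x^{r/2}}^r
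\end{equation}
uniformly in $W$. Here $x(t)$ is the trajectory from $(x,\xi)$ for the rescaled metric, which is Euclidean in the limit in case (iii).

Let $W$ be a bump function on the $\delta$-tube about a trajectory on which $\varphi\neq0$. The right side of \eqref{xray} is $\approx\delta^{2d}$. For dyadic $u\in[C\delta,c]$, consider the trajectories that cross the inner half of the tube with relative velocity $\approx u$. They stay in the tube for time $\gs\delta/u$. Since $\partial_\xi^2H$ is invertible for $\alpha\ne1$, they have phase space measure $\approx(u/\delta)\,\delta^du^d$. Each dyadic value of $u$ therefore contributes
\[
(\delta/u)^{d+1}(u/\delta)\,\delta^du^d=\delta^{2d}
\]
to the layer-cake expansion of the left side. So the left side is $\gs\delta^{2d}\log(1/\delta)$, and \eqref{xray} fails as $\delta\to0$. This completes the proof of Theorem \ref{thm2}.

\end{document}
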